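\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcO}{\tilde{\mathcal{O}}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\SDP}{SDP}

\title{Nearly optimal quantum and classical SDP approximations\\ for quadratic binary optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
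\maketitle

\begin{abstract}
We solve the semidefinite relaxation of binary quadratic optimization, for any symmetric $n\times n$ matrix $A$ with $m$ nonzero entries, in classical time $\tcO(m\epsilon^{-3/2})$ and in quantum time $\tcO(\sqrt{mn}\,\epsilon^{-2})$. Both solvers return exactly feasible primal and dual points with gap at most $\epsilon\cut A$. For column sparsity $s$, the best previous bounds were $\tcO(m\epsilon^{-7/2})$ and about $n^{3/2}\sqrt s\,\epsilon^{-15}$, with weaker error guarantees. Up to logarithmic factors, we prove that the dependence on $n$ and $s$ is optimal, that the exponent $3/2$ is optimal for algorithms based on matrix-vector products, and that the exponent $2$ is optimal for algorithms based on a block-encoding. The main tool is a nonlinear power method that takes the place of Gibbs sampling.
\end{abstract}

\section{Introduction}

Finding a maximum cut, estimating a cut norm and minimizing the energy of a spin glass all amount to maximizing $\langle x|A|x\rangle$ over $x\in\{\pm1\}^n$ for a real symmetric matrix $A$. This problem (\textsc{MaxQP}) is NP-hard. The standard approximation algorithms \cite{GW,Nes98,AN} round a solution of the semidefinite program
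\begin{equation}\label{eq:sdp}
\SDP(A)=\max\{\tr(AX):\ \diag(X)=\mathbf 1,\ X\succeq0\}\qquad(\textsc{MaxQP SDP}).
\end{equation}
Every diagonal matrix $Y\succeq A$ is a feasible point of the dual program and certifies $\SDP(A)\le\tr Y$.

Brand\~ao, Kueng and Stilck Fran\c ca \cite{BKF} attacked \eqref{eq:sdp} with a Gibbs-state method called Hamiltonian Updates. For column sparsity $s$ they reach additive error $\epsilon n\|A\|$ in classical time $\tcO(\min\{n^2s,n^\omega\}\epsilon^{-12})$ and in quantum time $\tcO(n^{1.5}s^{0.5+o(1)}\epsilon^{-28-o(1)})$. Henze et al.\ \cite{Henze} later lowered the powers of $1/\epsilon$. Classically, Lee and Padmanabhan \cite{LP} reach the incomparable error $\epsilon\|A\|_{\ell_1}=\epsilon\sum_{ij}|A_{ij}|$ in time $\tcO(m\epsilon^{-3.5})$, where $m$ is the number of nonzero entries.

We improve all of these runtimes. We also measure the error in the smaller norm
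\[
\cut A=\max_{x,x'\in\{\pm1\}^n}\langle x|A|x'\rangle\ \le\ \min\{n\|A\|,\|A\|_{\ell_1}\}.
\]
Throughout, $\tcO$ and $\tilde\Theta$ hide only powers of $\log(n/\epsilon)$. The quantum model is that of \cite{BKF}: adjacency-list oracles for $A$, and a quantum RAM holding $\cO(n)$ classical numbers.

\begin{bigthm}[Runtime]\label{thm:main}
Let $A$ be a real symmetric $n\times n$ matrix with at most $m\ge n$ nonzero entries, and let $0<\epsilon<1$. With probability at least $0.99$, one can compute a matrix $V$ with unit rows and a diagonal matrix $Y\succeq A$ such that
\[
\tr Y-\tr(AVV^T)\le\epsilon\cut A
\]
in time $\tcO(m\epsilon^{-3/2})$ on a classical computer and in time $\tcO(\sqrt{mn}\,\epsilon^{-2})$ on a quantum computer.
\end{bigthm}

For column sparsity $s$, these runtimes are $\tcO(ns\epsilon^{-3/2})$ and $\tcO(n\sqrt s\,\epsilon^{-2})$. In both cases $V$ is written out in classical memory and $X=VV^T$ is exactly feasible. Our second result shows that the algorithms are optimal in three natural senses.

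\begin{bigthm}[Optimality]\label{thm:lower}
Consider the task of outputting, with probability at least $2/3$, a feasible point $X$ of \eqref{eq:sdp} with $\tr(AX)\ge\SDP(A)-\epsilon n$, under the promise $\|A\|\le1$. There is a constant $c$ such that the following holds for $\epsilon\le1/c$.
\begin{enumerate}
\item[(a)] If $n\ge\epsilon^{-c}$ and $A$ is accessible through products $v\mapsto Av$, the randomized query complexity is $\tilde\Theta(\epsilon^{-3/2})$.
\item[(b)] If $n\ge c\epsilon^{-2}$ and $A$ is accessible through a block-encoding, the quantum query complexity is $\tilde\Theta(n\epsilon^{-2})$.
\item[(c)] If $\epsilon$ is fixed and $A$ is given by adjacency lists of length $s$, where $c\log n\le s\le n/2$, the quantum query complexity is $\tilde\Theta(n\sqrt s)$ and the randomized one is $\Theta(ns)$.
\end{enumerate}
\end{bigthm}

Here a block-encoding is a unitary whose top-left block is $A$, and it may be controlled and inverted. The output has to determine $X$ without further access to $A$. We do not determine the optimal power of $1/\epsilon$ for algorithms that read individual entries.

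\section{Detailed summary of results}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle U,V\rangle=\tr(U^TV)$. Products, quotients, powers and logarithms of vectors are taken entrywise, and $Y=\Diag(y)$. Elementary operations on real numbers are treated as exact and have unit cost.

\subsection{Meta-algorithm}

Let $C$ be a symmetric cost matrix. The algorithm maintains a positive diagonal matrix $Y\succeq C$. In each step it shrinks $Y$ by a factor $1-\gamma$ and asks an oracle for a diagonal correction that restores feasibility. The correction must be the diagonal of a psd matrix $G$ that has little energy with respect to the normalized slack $L=I-Y^{-1/2}CY^{-1/2}$, and it must be well spread out.

\begin{defi}[Repair oracle]\label{def:oracle}
A $(\gamma,K)$-repair oracle receives a matrix $0\preceq L\preceq2I$ and a positive vector $y$. It returns a matrix $G=ZZ^T$ in factored form such that, with $d=\diag(G)$,
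\[
\text{\rm(R1)}\ \ L+\gamma\Diag(d/y)\succeq\gamma I,\qquad
\text{\rm(R2)}\ \ \tr(LG)\le K\gamma\tr Y,\qquad
\text{\rm(R3)}\ \ \sum_i\frac{d_i^2}{y_i}\le K\tr Y .
\]
\end{defi}

All logarithms will be absorbed into one integer $\ell$, which is larger than a suitable absolute constant. In dimension $n$ we assume
\begin{equation}\label{eq:param}
\ell\ge4\log n,\qquad K=44(24\ell)^2,\qquad e^{-\ell/4}\le\gamma\le\frac1{4\ell K},\qquad 1/\gamma\text{ is a power of two}.
\end{equation}

\begin{algorithm}[h]
\caption{\textit{Meta-algorithm for the \textsc{MaxQP SDP}.}}\label{alg}
\begin{algorithmic}[1]
\Require a positive diagonal $Y_0\succeq C$ and a $(\gamma,K)$-repair oracle
\For{$t=0,\dots,T-1$, where $T=\ell/\gamma$}
\State query the oracle at $L_t=I-Y_t^{-1/2}CY_t^{-1/2}$ and $y_t$, obtaining $G_t=Z_tZ_t^T$
\State $y_{t+1}\gets(1-\gamma)y_t+\gamma\diag(G_t)$ \Comment{shrink and repair}
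\EndFor
\State $w_t\gets\gamma(1-\gamma)^{T-1-t}$ and $R_t\gets\Diag(\min\{\sqrt{y_t/y_T},3\ell\})$ for $t<T$
\State $V\gets$ the matrices $\sqrt{w_t}\,Y_t^{-1/2}R_tZ_t$, $t<T$, placed side by side
\State append one column to $V$ so that every row has norm one
\end{algorithmic}
\end{algorithm}

Conjugating (R1) by $Y_t^{1/2}$ gives $Y_{t+1}\succeq C$, so every iterate is dual feasible. For psd costs the duality gap becomes linear in $\gamma$.

\begin{thm}[Convergence]\label{thm:conv}
If $C\succeq0$, then Algorithm~\ref{alg} is well defined and
\[
\min_{t<T}\tr Y_t-\tr(CVV^T)\le7\ell K\gamma\tr Y_0 .
\]
\end{thm}

To reduce a general $A$ to the psd case we add a diagonal matrix. The same loop finds one of nearly minimal trace. This is an approximate Grothendieck factorization, cf.\ \cite{Tropp09}.

\begin{prop}[Preconditioning]\label{prop:pre}
Let $A\neq0$. Run the loop of Algorithm~\ref{alg} in dimension $2n$, with $C=\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$ and $Y_0=n\max_{ij}|A_{ij}|\,I$. The average $D$ of the two diagonal blocks of $Y_T$ obeys $-D\preceq A\preceq D$ and $\tr D\le129K\cut A$.
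\end{prop}

\subsection{Classical and quantum solvers}

A natural candidate for $G$ is a Gibbs state of $L$. However, low-energy vectors may be concentrated on a few coordinates, and then (R3) fails. We use instead a power method with a cubic damping term. It amplifies the low-energy space of $L$, while each coordinate saturates on its own. The fixed points are stationary points of a quartic function, as in a rank-one Burer--Monteiro method \cite{BM}, but we never need convergence. Conditions (R2) and (R3) follow from an energy estimate. Condition (R1) follows from the fact that a bounded map cannot have a large average Jacobian.

\begin{prop}[Classical oracle]\label{prop:classical}
Suppose that \eqref{eq:param} holds and $\log(\tr Y/\min_iy_i)=\cO(\ell^2)$. A $(\gamma,K)$-repair oracle with failure probability at most $e^{-\ell/2}$ can be implemented with $\gamma^{-1/2}\ell^{\cO(1)}$ products with $L$, and $\cO(n)$ further operations per product.
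\end{prop}

A quantum computer can only speed up approximate matrix-vector products. We arrange that their errors are exactly Gaussian and independent of everything else, so that the noisy iteration is a discretized Langevin diffusion. This diffusion moves slowly, and we multiply only its increments by $L$.

\begin{prop}[Quantum oracle]\label{prop:quantum}
Suppose that \eqref{eq:param} holds and $L$ has $\cO(m)$ nonzero entries. A $(\gamma,K)$-repair oracle with failure probability at most $e^{-\ell/2}$ can be implemented in quantum time $\sqrt{mn}\,\gamma^{-1}\ell^{\cO(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be a large constant times $\log(2n/\epsilon)$, rounded up. Let $\gamma$ be the largest power of $1/2$ below $\epsilon/(2000\ell K^2)$. Then $\gamma=\Theta(\epsilon/\ell^5)$ and \eqref{eq:param} holds in dimension $2n$.

Compute $D$ by Proposition~\ref{prop:pre}; a quantum computer finds $\max_{ij}|A_{ij}|$ in time $\tcO(\sqrt m)$ \cite{DH}. Then run Algorithm~\ref{alg} with $C=A+D\succeq0$ and $Y_0=2D$. Output $V$ and $Y=Y_t-D\succeq A$, where $t$ minimizes $\tr Y_t$. As $V$ has unit rows, the shift by $D$ does not affect the gap. By Theorem~\ref{thm:conv}, the gap is at most $7\ell K\gamma\cdot258K\cut A\le\epsilon\cut A$.

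There are $2\ell/\gamma\le2\ell e^{\ell/4}$ oracle calls, so all of them succeed except with probability $2\ell e^{-\ell/4}$. By (R3) and Cauchy--Schwarz, $\tr G_t\le\sqrt K\tr Y_t$. Hence $\log(\tr Y_t/\min_iy_{t,i})$ grows by $\cO(\gamma\sqrt K)$ per step and stays $\cO(\ell^2)$ in both runs. The runtimes now follow from Propositions~\ref{prop:classical} and~\ref{prop:quantum}.
\end{proof}

\subsection{Randomized rounding}

The matrix $V$ has $\tcO(\epsilon^{-1})$ columns in the classical case and $\tcO(\epsilon^{-2})$ in the quantum case. Computing $\operatorname{sign}(Vg)$ for a Gaussian vector $g$ is therefore no more expensive than solving the SDP. Since $VV^T$ is feasible, the known rounding theorems apply unchanged. Moreover, $\cut A\le\SDP(A)$ whenever $A$ is psd or of the form $\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$. In these cases the error in Theorem~\ref{thm:main} is multiplicative.

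\begin{cor}
Within the runtimes of Theorem~\ref{thm:main}, one obtains in expectation the approximation ratios $0.878-\epsilon$ for \textsc{MaxCut} \cite{GW}, $2/\pi-\epsilon$ for \textsc{MaxQP} with psd cost \cite{Nes98}, and $4/\pi-1-\epsilon$ for the $\infty\to1$ norm of an arbitrary real matrix \cite{AN}.
\end{cor}

The rounding theorem of \cite{BKF} gives such ratios only when $\cut A$ is of order $n\|A\|$.

\subsection{Comparison to existing work}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Algorithm}&\textbf{Classical}&\textbf{Quantum}&\textbf{Error}\\\hline
Hamiltonian Updates \cite{BKF}&$\min\{n^2s,n^\omega\}\epsilon^{-12}$&$n^{1.5}\sqrt s\,\epsilon^{-28}$&$\epsilon n\|A\|$\\\hline
Henze et al.\ \cite{Henze}, see also \cite{Yuan}&$n^2s\epsilon^{-9}$&$n^{1.5}\sqrt s\,\epsilon^{-15}$&$\epsilon n\|A\|$\\\hline
Lee and Padmanabhan \cite{LP}&$ns\epsilon^{-3.5}$&--&$\epsilon\|A\|_{\ell_1}$\\\hline
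This work&$ns\epsilon^{-1.5}$&$n\sqrt s\,\epsilon^{-2}$&$\epsilon\cut A$\\\hline
\end{tabular}
\caption{Runtimes for column sparsity $s$, omitting subpolynomial factors.}
\end{table}

\subsubsection{Previous classical solvers}
The algorithm of \cite{LP} refines the multiplicative weights method of Arora and Kale \cite{AK}. For a random sign matrix, $\|A\|_{\ell_1}$ exceeds $\cut A$ by a factor of order $\sqrt s$, so the choice of norm matters. Sketching methods \cite{CDST,YTFUC} scale as $\epsilon^{-2.5}$, but satisfy the constraints only approximately; see \cite{LP} for a discussion. Sublinear-time classical solvers for sparse SDPs have appeared recently \cite{BDGV}. Theorem~\ref{thm:lower}(c) rules out such a runtime for the task considered here.

\subsubsection{Previous quantum solvers}
For graphs with nonnegative weights and constant $\epsilon$, Apers and de Wolf \cite{AdW} approximate \textsc{MaxCut} in time $\tcO(\sqrt{mn})$ by sparsification. Theorem~\ref{thm:main} achieves this scaling for arbitrary signs. Exponential speedups are known for estimating the value of certain Pauli-sparse instances \cite{Yuan}. Iterative refinement \cite{ANTZ}, like interior-point methods, targets high precision at a larger cost in $n$ and is not comparable with our results.

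The closest precedent for our quantum oracle is the work of Chen, Gily\'en and de Wolf \cite{CGW}. They run the noisy power method of \cite{HP} with quantum matrix-vector products and find a gapped top eigenvector in time $n^{1+o(1)}\sqrt s$. Estimating products with differences of iterates on several scales is a classical variance reduction idea, see e.g.\ \cite{CJJS}.

\section{Technical details and proofs}

\subsection{Proof of Theorem~\ref{thm:conv}}

Since $0\preceq C\preceq Y_t$, we have $0\preceq L_t\preceq I$, so all oracle calls are valid. Put $d_t=\diag(G_t)$ and $r_t=y_t/y_T$. Unrolling the update gives
\begin{equation}\label{eq:unroll}
y_t=(1-\gamma)^ty_0+\sum_{u<t}\gamma(1-\gamma)^{t-1-u}d_u .
\end{equation}
Before the last column is appended, the squared row norms of $V$ are at most $\sum_tw_td_t/y_T\le\mathbf 1$. The last step is therefore possible, and it cannot lower the objective because $C\succeq0$. Also, $y_{t+1}\ge(1-\gamma)y_t$ implies $\log r_t\le2\gamma T=2\ell$.

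\emph{Step 1: the effect of rescaling.} Let $\Lambda=3\ell$. For a scalar $0<r\le e^{2\ell}$ and $\rho=\min\{\sqrt r,\Lambda\}$, we claim that
\begin{equation}\label{eq:scalar}
\rho^2-(1+\Lambda^{-1})(\rho-1)^2=2\rho-1-\Lambda^{-1}(\rho-1)^2\ge1+\log r .
\end{equation}
If $\rho=\sqrt r$, this follows from $\rho-1-\log\rho=\int_1^\rho\frac{u-1}{u}\,du\ge\frac{(\rho-1)^2}{2\Lambda}$. If $\rho=\Lambda$, the left side is at least $\Lambda\ge1+2\ell$.

For every vector $z$, Young's inequality and $0\preceq L_t\preceq I$ give
\[
\|L_t^{1/2}R_tz\|^2\le(1+\Lambda)\langle z|L_t|z\rangle+(1+\Lambda^{-1})\|(R_t-I)z\|^2 .
\]
Apply this to the columns of $Z_t$, and use \eqref{eq:scalar} and (R2):
\begin{equation}\label{eq:step1}
\tr(CVV^T)\ge\sum_tw_t\tr\big((I-L_t)R_tG_tR_t\big)\ge\sum_tw_t\Big(\langle d_t,\mathbf 1+\log r_t\rangle-(1+\Lambda)K\gamma\tr Y_t\Big).
\end{equation}

\emph{Step 2: summation by parts.} Define the vectors
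\[
H_t=(1-\gamma)^ty_0\log\frac{y_0}{y_t}+\sum_{u<t}\gamma(1-\gamma)^{t-1-u}d_u\log\frac{y_u}{y_t}.
\]
By \eqref{eq:unroll}, $H_{t+1}=(1-\gamma)H_t+y_{t+1}\log(y_t/y_{t+1})$. For $a,b>0$ we have $b\log(a/b)\ge b(1-b/a)=a-b-(b-a)^2/a$. Hence, entrywise,
\[
H_{t+1}+y_{t+1}\ge(1-\gamma)(H_t+y_t)+\gamma y_t-\gamma^2(d_t-y_t)^2/y_t .
\]
By (R3), the entries of $(d_t-y_t)^2/y_t$ sum to at most $(K+1)\tr Y_t$. Iterating from $H_0=0$ and summing over the entries yields
\[
\langle\mathbf 1,H_T+y_T\rangle\ge(1-\gamma)^T\tr Y_0+\big(1-(K+1)\gamma\big)\sum_tw_t\tr Y_t .
\]
The left side equals $\sum_tw_t\langle d_t,\mathbf 1+\log r_t\rangle+(1-\gamma)^T\langle y_0,\mathbf 1+\log r_0\rangle$. Insert this into \eqref{eq:step1}, and use $(1-\gamma)^T\le e^{-\ell}\le\gamma$ and $\log r_0\le2\ell$:
\[
\tr(CVV^T)\ge(1-4\ell K\gamma)\sum_tw_t\tr Y_t-2\ell\gamma\tr Y_0 .
\]
The claim follows, because $\sum_tw_t\ge1-\gamma$ and $\min_t\tr Y_t\le\tr Y_0$. \qed

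\subsection{Proof of Proposition~\ref{prop:pre}}

We have $Y_0\succeq C$, since $\|C\|\le n\max_{ij}|A_{ij}|$. Conjugation by $I\oplus(-I)$ shows that $Y_t\succeq C$ implies $Y_t\succeq-C$. Thus $\|I-L_t\|\le1$ and all oracle calls are valid. Testing $Y_T\succeq C$ on the vectors $x\oplus(\pm x)$ gives $D\succeq\pm A$.

Fix a step and drop its index. Let $P$ project onto the coordinates with $d_i\le16Ky_i$. By (R3), $\|(I-P)Z\|_F^2\le\tr Y/(16K)$. Grothendieck's inequality states that $\sum_{ij}A_{ij}\langle u_i,v_j\rangle\le2\cut A$ for vectors of norm at most one \cite{AN}. The rows of $Y^{-1/2}PZ$ have squared norm at most $16K$, so $\langle PZ,(I-L)PZ\rangle\le64K\cut A$. With (R2) we obtain
\begin{align*}
\tr G&=\tr(LG)+\langle Z,(I-L)Z\rangle\\
&\le\tfrac18\tr Y+64K\cut A+2\|Z\|_F\|(I-P)Z\|_F\\
&\le\tfrac18\tr Y+64K\cut A+\tfrac12\tr G+\tfrac18\tr Y .
\end{align*}
Therefore $\tr Y_{t+1}\le(1-\gamma/2)\tr Y_t+128K\gamma\cut A$. Since $\tr Y_0\le2n^2\cut A$, we conclude that
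\[
\tr Y_T\le e^{-\ell/2}\tr Y_0+256K\cut A\le257K\cut A .
\]
As $\tr D=\frac12\tr Y_T$, this proves the claim. \qed

\subsection{Dual feasibility from Jacobians}

We turn to the oracles. By homogeneity we may assume $\tr Y=1$. We also replace $L$ by $L/2$, so that from now on $0\preceq L\preceq I$. Condition (R1) for $L/2$ implies (R1) for $L$, while (R2) loses a factor two. Put
\[
\kappa=8\ell\gamma\le1,\qquad\Phi(z)=\sum_iz_i^4/y_i\ \ge\ \|z\|^4 ,
\]
where the last inequality is Cauchy--Schwarz. Both oracles produce a list of vectors $z$ such that
\begin{align}
L+3\kappa\Diag\big(\overline{z^2}/y\big)&\succeq\gamma I,\label{eq:A}\\
\overline{\Phi(z)}+\kappa^{-1}\overline{\langle z|L|z\rangle}&\le44,\label{eq:B}
\end{align}
where a bar denotes the average over the list. Then $G=24\ell\,\overline{zz^T}$ is a valid answer. Indeed, (R1) is \eqref{eq:A}. Condition (R2) holds since $2\cdot24\ell\cdot44\kappa\le K\gamma$. Condition (R3) holds since $\sum_id_i^2/y_i\le(24\ell)^2\,\overline{\Phi(z)}$ by Jensen's inequality.

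We will deduce \eqref{eq:A} from the following lemma. Its deterministic part is a variant of the quantum union bound \cite{Gao}.

\begin{lem}\label{lem:jac}
Let $\Pi=Q_M\cdots Q_1$ be a product of random symmetric matrices $0\preceq Q_k\preceq I$, which need not be independent. Suppose that $\|\E\Pi\|\le1/4$. Then, with probability at least $1-e^{-\ell}$, the average of $\sum_k(I-Q_k)$ over $1024\ell$ independent copies of $(Q_1,\dots,Q_M)$ is $\succeq I/4$.
\end{lem}

\begin{proof}
For $0\preceq Q\preceq I$ and vectors $u,v$, convexity of the square in an eigenbasis of $Q$ gives
\[
\|Qu-v\|^2=\|Q(u-v)-(I-Q)v\|^2\le\|u-v\|^2+\langle v|I-Q|v\rangle .
\]
By induction, $\|\Pi v-v\|^2\le\sum_k\langle v|I-Q_k|v\rangle$.

Let $\bar\Pi$ be the average of $r=1024\ell$ copies. We apply the matrix Hoeffding inequality \cite[Thm.~1.3]{Tropp12} to the Hermitian dilations of $\Pi-\E\Pi$, which have norm at most $2$. It gives $\|\bar\Pi-\E\Pi\|\le1/4$, except with probability $2ne^{-r/512}\le e^{-\ell}$. In that case $\|\bar\Pi v-v\|^2\ge1/4$ for all unit vectors $v$. By convexity, the average of $\|\Pi v-v\|^2$ is also at least $1/4$.
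\end{proof}

\subsection{Implementing the oracle on a classical computer}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Draw $z_0$ uniformly from the cube $[-n^{-1/2},n^{-1/2}]^n$ and define $z_1,\dots,z_\ell$ by
\begin{equation}\label{eq:power}
z_k+\kappa^{-1}Lz_k+z_k^3/y=2z_{k-1}.
\end{equation}
Equivalently, $z_k$ is the minimizer of the strongly convex function
\begin{equation}\label{eq:prox}
\tfrac1{2\kappa}\langle z|L|z\rangle+\tfrac14\Phi(z)+\tfrac12\|z-2z_{k-1}\|^2 .
\end{equation}
Our list consists of $z_1,\dots,z_\ell$ from $1024\ell$ independent runs.

\emph{Energy.} Take the inner product of \eqref{eq:power} with $z_k$ and use $2\langle z_{k-1},z_k\rangle\le\|z_{k-1}\|^2+\|z_k\|^2$. This gives
\[
\|z_k\|^4\le\Phi(z_k)+\kappa^{-1}\langle z_k|L|z_k\rangle\le\|z_{k-1}\|^2 .
\]
By induction $\|z_k\|\le1$ for all $k$, and \eqref{eq:B} holds with $1$ in place of $44$.

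\emph{Feasibility.} By the inverse function theorem,
\[
\frac{\partial z_\ell}{\partial z_0}=2^\ell Q_\ell\cdots Q_1,\qquad Q_k=\big(I+\kappa^{-1}L+3\Diag(z_k^2/y)\big)^{-1}.
\]
Integrate the $j$th column over the $j$th coordinate of $z_0$. Since $\|z_\ell\|\le1$ on the whole cube, the expectation of this column has norm at most $\sqrt n$. Hence $\|\E\,Q_\ell\cdots Q_1\|\le n2^{-\ell}\le1/4$. Moreover, $I-Q_k\preceq\kappa^{-1}L+3\Diag(z_k^2/y)$. Lemma~\ref{lem:jac} thus gives \eqref{eq:A} with $\kappa/(4\ell)=2\gamma$ in place of $\gamma$.

\emph{Cost.} In \eqref{eq:prox}, the first term is convex with a $\kappa^{-1}$-Lipschitz gradient. The remainder is separable and $1$-strongly convex, and its proximal map amounts to $n$ cubic equations. The accelerated composite gradient method \cite{Nes13} therefore gets within distance $\tau$ of the minimizer in $\cO(\kappa^{-1/2}\log(1/\kappa\tau))$ steps, each using $\cO(1)$ products with $L$.

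Take $\tau=2^{-\ell}\tau'$ with $\tau'=\gamma\min_iy_i/(72\ell)$. The map $z_{k-1}\mapsto z_k$ is $2$-Lipschitz, so every computed vector is within $\tau'$ of the exact one. This changes the left side of \eqref{eq:A} by at most $9\kappa\tau'/\min_iy_i\le\gamma$ in norm. It also leaves $\Phi(z)\le9$ and $\langle z|L|z\rangle\le2\kappa$. So the computed list satisfies \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

\subsection{Implementing the oracle on a quantum computer}\label{sec:quantum}

The $i$th row of $L$ is given as a list of known length $s_i$, with $\sum_is_i=\cO(m)$. Positions and values can be queried in superposition. For the matrices $L_t$ in Algorithm~\ref{alg}, this only takes the oracles for $A$ and a copy of $y_t$ and $D$ in quantum RAM. We need a single quantum subroutine.

\begin{lem}[Products with Gaussian error]\label{lem:product}
Let $\|L\|\le1$, $u\in\R^n$ and $\delta,\beta>0$. One can sample from $\cN(Lu,\frac{\delta^2}nI)$, up to total variation distance $\beta$, in expected quantum time $\sqrt{mn}\,(1+\|u\|/\delta)$ times a polylogarithm of $n$, $1/\beta$ and $\|u\|/\delta$.
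\end{lem}

\begin{proof}
Store $u$ in quantum RAM. All estimates below are repeated until their total failure probability is at most $\beta/2$. Put $\mu_i=(Lu)_i$ and $\nu_i^2=\sum_jL_{ij}^2u_j^2$. The columns of $L$ have norm at most one, so $\sum_i\nu_i^2\le\|u\|^2$.

We first estimate $\nu_i$ within a factor two, in time $\tcO(\sqrt{s_i})$. To do so, find the largest summand \cite{DH} and divide by it. What remains is to estimate the mean of a $[0,1]$-valued variable with mean at least $1/s_i$, which amplitude estimation does in this time \cite{Mon}. (If the largest summand is zero, then $\mu_i=0$.)

Next, $\mu_i$ is the mean of $s_iL_{ij}u_j$ for a uniformly random list position $j$, and this variable has second moment $s_i\nu_i^2$. Montanaro's algorithm \cite{Mon} estimates a mean within $h$ using $\tcO(1+\sigma/h)$ queries, given a bound $\sigma^2$ on the variance. So estimating $\mu_i$ within $h$ costs $\tcO(1+\sqrt{s_i}\,\nu_i/h)$.

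To make the error Gaussian we use a randomly scaled and shifted grid, as in Wilson's layered coupling \cite{Wilson}. Let $\chi$ be the length of a standard Gaussian vector in $\R^3$. Partition $\R$ into intervals of length $w=2\chi\delta/\sqrt n$ with a uniformly random offset, and output the midpoint of the interval containing $\mu_i$. The error is $\chi\delta/\sqrt n$ times an independent uniform variable on $[-1,1]$. A coordinate of a uniform point on the sphere $S^2$ is uniform on $[-1,1]$, so the error has law $\cN(0,\delta^2/n)$. Different rows use independent grids.

To identify the interval, estimate $\mu_i$ within $2^{-j}w$ for $j=1,2,\dots$, until the estimate is farther than $2^{-j}w$ from every endpoint. Stage $j+1$ is reached only if $\mu_i$ is within $2^{1-j}w$ of an endpoint, which has probability at most $2^{2-j}$. We may therefore stop after $\cO(\log(n/\beta))$ stages, and each stage contributes $\tcO(1+\sqrt{s_i}\,\nu_i/w)$ to the expected cost. As $\E\chi^{-1}<1$, Cauchy--Schwarz bounds the total by
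\[
\tcO\Big(\sum_i\sqrt{s_i}\,\big(1+\nu_i\sqrt n/\delta\big)\Big)=\tcO\big(\sqrt{mn}\,(1+\|u\|/\delta)\big).\qedhere
\]
\end{proof}

Let $N=\ell/\kappa=1/(8\gamma)$, and write $N=2^J$. In place of \eqref{eq:power} we use the Markov chain
\begin{equation}\label{eq:chain}
z_0=0,\qquad z_{k+1}+\kappa z_{k+1}^3/y=u_k+\xi_k,\qquad u_k=(1+\kappa)z_k-Lz_k,
\end{equation}
with independent $\xi_k\sim\cN(0,\frac\kappa nI)$. Thus $z_{k+1}=\varphi(u_k+\xi_k)$ for a smooth $1$-Lipschitz map $\varphi$ that acts coordinatewise.

\begin{lem}\label{lem:chain}
The list of the vectors $z_1,\dots,z_N$ from $1024\ell$ independent runs of \eqref{eq:chain} satisfies \eqref{eq:A} and \eqref{eq:B}, except with probability $\cO(\ell e^{-\ell})$.
\end{lem}

\begin{proof}
\emph{Energy.} From $L^2\preceq L$ we get $\|u_k\|^2\le(1+3\kappa)\|z_k\|^2-\langle z_k|L|z_k\rangle$. Taking squared norms in \eqref{eq:chain} gives
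\begin{equation}\label{eq:energy}
\|z_{k+1}\|^2+2\kappa\Phi(z_{k+1})+\langle z_k|L|z_k\rangle\le(1+3\kappa)\|z_k\|^2+2\langle u_k,\xi_k\rangle+\|\xi_k\|^2 .
\end{equation}
We sum this over $0\le k\le N$. Given the past, $2\langle u_k,\xi_k\rangle$ is a centered Gaussian of variance at most $16\kappa\|z_k\|^2$. So $\exp\sum_k(2\langle u_k,\xi_k\rangle-8\kappa\|z_k\|^2)$ has mean at most one, and the exponent exceeds $\ell$ with probability at most $e^{-\ell}$. A $\chi^2$ tail bound gives $\sum_k\|\xi_k\|^2\le6\kappa(N+1)\le12\ell$, except with probability $e^{-\ell}$. Outside these two events,
\[
\sum_{k=1}^N\big(2\kappa\Phi(z_k)+\langle z_k|L|z_k\rangle\big)\le11\kappa\sum_{k=1}^N\|z_k\|^2+13\ell .
\]
Now $11\|z\|^2\le\|z\|^4+31\le\Phi(z)+31$ and $\kappa N=\ell$. This proves \eqref{eq:B}.

We also record two bounds in expectation:
\begin{equation}\label{eq:moments}
\E\|z_k\|^2\le2\quad\text{for all }k,\qquad\sum_{k=1}^N\E\big[2\kappa\Phi(z_k)+\langle z_k|L|z_k\rangle\big]\le7\kappa(N+1).
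\end{equation}
Indeed, by \eqref{eq:energy} the numbers $a_k=\E\|z_k\|^2$ obey $a_{k+1}+2\kappa a_{k+1}^2\le(1+3\kappa)a_k+\kappa$. The first bound follows by induction, and the second by summing \eqref{eq:energy}.

\emph{Feasibility.} Put $Q=I-L/(1+\kappa)$ and $Q_k=(I+3\kappa\Diag(z_k^2/y))^{-1}$. Then
\[
\frac{\partial z_N}{\partial\xi_0}=(1+\kappa)^{N-1}\Pi,\qquad\Pi=Q_NQQ_{N-1}Q\cdots QQ_1 .
\]
Gaussian integration by parts gives $\E[\partial z_N/\partial\xi_0]=\frac n\kappa\E[z_N\xi_0^T]$. By Cauchy--Schwarz and \eqref{eq:moments}, this matrix has norm at most $\sqrt{2n/\kappa}\le e^{\ell/4}$. Since $(1+\kappa)^{N-1}\ge2^{\ell-1}$, we obtain $\|\E\Pi\|\le1/4$. Finally, $I-Q\preceq L$ and $I-Q_k\preceq3\kappa\Diag(z_k^2/y)$. Lemma~\ref{lem:jac} gives \eqref{eq:A} with $1/(4N)=2\gamma$ in place of $\gamma$.
\end{proof}

Applying Lemma~\ref{lem:product} directly to $z_k$ would cost a factor $\kappa^{-1/2}$ in every step. The next bound lets us avoid this.

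\begin{lem}\label{lem:slow}
For every $h$ dividing $N$, we have $\sum_{i=0}^{N/h-1}\E\|z_{(i+1)h}-z_{ih}\|^2=\cO(\kappa N)$.
\end{lem}

\begin{proof}
Let $\cE(z)=\frac12\langle z|L|z\rangle+\frac\kappa4\Phi(z)\ge0$. Both summands are convex, and the first has a $1$-Lipschitz gradient. For every vector $v$, this and \eqref{eq:chain} give
\begin{align*}
\cE(z_{k+1})-\cE(v)&\le\langle Lz_k+\kappa z_{k+1}^3/y,\,z_{k+1}-v\rangle+\tfrac12\|z_{k+1}-z_k\|^2\\
&=\tfrac12\|z_k-v\|^2-\tfrac12\|z_{k+1}-v\|^2+\langle\kappa z_k+\xi_k,\,z_{k+1}-v\rangle .
\end{align*}
Take $v=z_b$ with $b\le k$. By \eqref{eq:moments}, $\E\langle z_k,z_{k+1}-z_b\rangle\le4$. Moreover,
\[
\E\langle\xi_k,z_{k+1}-z_b\rangle=\E\langle\xi_k,\varphi(u_k+\xi_k)-\varphi(u_k)\rangle\le\E\|\xi_k\|^2=\kappa .
\]
Summing over the steps, we get $\E\|z_k-z_b\|^2\le(k-b)e_b$ with $e_b=2\E\cE(z_b)+10\kappa$.

The term $i=0$ is thus at most $10\kappa h$. For $i\ge1$ we compare both endpoints with $z_b$ and average over $(i-1)h<b\le ih$. This bounds the $i$th term by $6\sum_{(i-1)h<b\le ih}e_b$. Finally, $\sum_{b\le N}e_b=\cO(\kappa N)$ by \eqref{eq:moments}.
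\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quantum}]
By Lemma~\ref{lem:chain} it suffices to simulate \eqref{eq:chain}. For $0\le k<N$ put $k_j=2^j\lfloor k/2^j\rfloor$, so that
\[
z_k=\sum_{j=0}^{J-1}(z_{k_j}-z_{k_{j+1}}).
\]
The $j$th summand is constant on blocks of $h=2^j$ consecutive steps, and its value $v$ is known when a block begins. At that time, use Lemma~\ref{lem:product} to draw one sample $g\sim\cN(Lv,\frac\kappa{nJh}I)$. Also draw independent $\zeta_1,\dots,\zeta_h\sim\cN(0,\frac\kappa{nJ}I)$, and let $\bar\zeta$ be their mean. Comparing covariances shows that the vectors $g+\zeta_a-\bar\zeta$, $1\le a\le h$, are independent samples of $\cN(Lv,\frac\kappa{nJ}I)$. Their errors are independent of everything drawn earlier.

Use one of these samples in each step of the block, and add up the $J$ levels. In step $k$ the result is $Lz_k-\xi_k$, where the $\xi_k\sim\cN(0,\frac\kappa nI)$ are independent. So the trajectory has the law of \eqref{eq:chain}.

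At level $j$, each $v$ is either zero or one of the increments in Lemma~\ref{lem:slow}, and no increment occurs twice. By Cauchy--Schwarz, $\E\sum_v\|v\|=\cO(N\sqrt{\kappa/h})$. The accuracy requested is $\delta=\sqrt{\kappa/(Jh)}$, so
\[
\E\sum_v(1+\|v\|/\delta)=\cO(N\sqrt J).
\]
Take $\beta=e^{-2\ell}$ in Lemma~\ref{lem:product}. We may abort as soon as some $\|z_k\|^4$ exceeds $44N$, since this is excluded outside the failure events in Lemma~\ref{lem:chain}. Then all logarithms are $\cO(\ell)$. Summing over levels and runs gives expected time $\sqrt{mn}\,N\ell^{\cO(1)}$.

For a worst-case bound, abort after four times this budget and restart, at most $\ell$ times. The total failure probability is $\cO(\ell^2e^{-\ell})\le e^{-\ell/2}$.
\end{proof}

\subsection{Upper bounds in Theorem~\ref{thm:lower}}

Part (c) follows from Theorem~\ref{thm:main}, or classically from reading the whole input. For (a) and (b) we skip the preconditioning and take $D=2I$. The classical algorithm then touches $A$ only through products, which proves the upper bound in (a).

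For (b), note that $Y_t\succeq A+2I\succeq I$ and $L_t=I-2Y_t^{-1}-Y_t^{-1/2}AY_t^{-1/2}$. A product with $A$ with Gaussian error thus yields one with $L_t$, after adding independent noise to equalize the variances. It remains to prove Lemma~\ref{lem:product} for $A$ with $\tcO(n(1+\|u\|/\delta))$ uses of the block-encoding. We may assume $\|u\|=1$.

Suppose we know a vector $g$ with $\|Au-g\|\le\rho\le1$; initially $g=0$ and $\rho=1$. One query and a linear combination of unitaries prepare a state with flagged component $(Au-g)/3$. Uniform amplification \cite[Thm.~30]{GSLW} multiplies such a component by a known factor $a>1$ using $\tcO(a)$ calls, as long as the result has norm at most $1/2$; the cost is logarithmic in the precision. So $\tcO(1/\rho)$ queries prepare a state $\psi$ with flagged component $(Au-g)/(2\rho)$, up to a negligible error.

With $\tcO(\alpha^2)$ controlled preparations we obtain, up to a negligible tail, the coherent state $e^{-\alpha^2/2}\sum_k\alpha^k\psi^{\otimes k}/\sqrt{k!}$. It is a product of single-mode coherent states with amplitudes $\alpha\psi_i$. Measuring positions needs no queries and returns independent samples of $\cN(\alpha\operatorname{Re}\psi_i,1/4)$. After rescaling and adding $g$, we have a sample of $\cN(Au,\rho^2\alpha^{-2}I)$.

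For a suitable $\alpha^2=\tcO(n)$, this sample is within $\rho/2$ of $Au$ with overwhelming probability, so it can serve as the next $g$. Repeat until $\rho\le\delta$, take one last sample, and add noise to reach the prescribed variance. \qed

\subsection{Lower bound for matrix-vector products}

We prove the lower bound in Theorem~\ref{thm:lower}(a). The intuition is that a good solution for a Gaussian matrix needs effective rank $1/\epsilon$, and each of its directions costs $1/\sqrt\epsilon$ products.

Let $A$ be a GOE matrix, with off-diagonal variance $1/n$ and diagonal variance $2/n$. With high probability $\|A\|\le3$, so a solver applied to $A/3$ has error at most $3\epsilon n$. We may assume that the solver is deterministic and makes orthonormal queries $v_1,\dots,v_q$, with $q\le\epsilon^{-\cO(1)}$. We write $\approx$ for equality up to an error of norm $\epsilon^{-\cO(1)}n^{-1/2}$. Such errors are negligible when $n\ge\epsilon^{-c}$. Constants are chosen so that all the estimates below hold together with probability $0.9$.

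\emph{What the queries reveal.} Let $P_t$ project onto the orthogonal complement of $v_1,\dots,v_t$. By orthogonal invariance and induction, $P_tAP_t$ is a GOE matrix on the range of $P_t$, given the first $t$ answers (cf.\ \cite{SER}). Hence
\[
P_{t-1}AP_{t-1}-P_tAP_t=a_tv_tv_t^T+(P_tg_t)v_t^T+v_t(P_tg_t)^T,
\]
where $a_t\sim\cN(0,2/n)$ and $g_t\sim\cN(0,I/n)$ are independent of the past. The component $(I-P_t)g_t$ is supplied by auxiliary randomness.

Let $Q$ and $G$ have columns $v_t$ and $g_t$. Then $G^TG\approx I$, and $\langle v_u,g_t\rangle\approx0$ for $u\le t$. Therefore $Q^TG\approx S$ for a strictly lower triangular $S$ with $\|S\|\le1$, and $A\approx GQ^T+QG^T+P_qAP_q$. Suppose that $W$ is determined by the answers and $G$, with $\|W\|_F\le2$. Then $\langle W,P_qAP_qW\rangle$ is a centered Gaussian of conditional variance $\cO(1/n)$, so
\begin{equation}\label{eq:reveal}
\langle W,AW\rangle\approx2\langle W,GQ^TW\rangle .
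\end{equation}

\emph{The optimum.} We claim that $\SDP(A)\ge(2-\epsilon)n$. For $n\to\infty$ this is due to Montanari and Sen \cite{MS}. For a quantitative version, apply the above to $k^2$ steps of the Lanczos rule $v_{t+1}=P_tg_t/\|P_tg_t\|\approx g_t$. Then $S$ can be taken to be the shift matrix. Let the $k$ columns of $B$ be $1/k$ times the indicators of $k$ disjoint intervals of length $k$, and put $W=GB$. By \eqref{eq:reveal}, $\langle W,AW\rangle\approx2\langle B,SB\rangle=2-2/k$. The rows of $\sqrt nW$ have law $\cN(0,I/k)$, so normalizing them moves $W$ by $\cO(k^{-1/2})$ in Frobenius norm. Taking $k$ to be a large multiple of $\epsilon^{-2}$ proves the claim.

\emph{Few queries force a small effective rank.} Return to the solver, and write a correct output as $X=nWW^T$. Put $B=Q^TW$ and $\Sigma=BB^T$, so that $\tr\Sigma\le\|W\|_F^2=1$. By \eqref{eq:reveal}, $2\langle W,GB\rangle\ge2-5\epsilon$, and hence $\|W-GB\|_F^2\le6\epsilon$. It follows that $\|B\|_F\ge0.9$. Multiplying by $Q^T$ gives $\|B-SB\|_F\le3\sqrt\epsilon$.

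Let $h=\lfloor1/(12\sqrt\epsilon)\rfloor$. For $j\le h$ we get $\|S^jB-B\|_F\le1/4$, and so $\langle B,S^jB\rangle\ge1/2$. Put $F_j=I+S+\dots+S^{j-1}$. Since $F_{j+1}=I+SF_j$ and $\tr(SF_j)=0$, we have $\|F_{j+1}\|_F^2\le q+\|F_j\|_F^2$. Therefore $h/2\le\tr(F_h\Sigma)\le\sqrt{hq}\,\|\Sigma\|_F$, that is,
\begin{equation}\label{eq:rank}
\|\Sigma\|_F^2\ge h/(4q).
\end{equation}

\emph{Feasibility forces a large effective rank.} The rows $x_1,\dots,x_n$ of $\sqrt nG$ are independent standard Gaussian vectors in $\R^q$. Let $\hat\E$ be the empirical average over them. Put $f(x)=\langle x|\Sigma|x\rangle^{1/2}$ and $\Delta=f^2-\tr\Sigma$. Since $\sqrt nW$ has unit rows,
\[
\hat\E(f-1)^2\le\|W-GB\|_F^2\le6\epsilon .
\]
By Chebyshev's inequality, every empirical moment of degree at most $8$ is $\approx$ its Gaussian value. So, simultaneously for all $\Sigma\succeq0$ with $\tr\Sigma\le1$ and up to negligible errors,
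\[
\hat\E\,\Delta(f^2-1)=2\|\Sigma\|_F^2,\qquad\hat\E\Delta^4\le60\|\Sigma\|_F^4,\qquad\hat\E f^4\le3 .
\]
By \eqref{eq:rank}, these errors are also negligible relative to $\|\Sigma\|_F^4$. H\"older's inequality gives
\[
\|\Sigma\|_F^2\le\big(\hat\E\Delta^4\big)^{1/4}\big(\hat\E(f+1)^4\big)^{1/4}\big(\hat\E(f-1)^2\big)^{1/2}=\cO(\|\Sigma\|_F\sqrt\epsilon).
\]
Thus $\|\Sigma\|_F^2=\cO(\epsilon)$, and \eqref{eq:rank} yields $q=\Omega(h/\epsilon)=\Omega(\epsilon^{-3/2})$. \qed

\subsection{Quantum lower bounds}

Both remaining bounds use the next lemma. It combines the truncation of weak queries \cite{CGMSY} with dimension counting \cite{FGGS}.

\begin{lem}\label{lem:count}
Let $x$ be random, and let $U_x=U_0+\Delta_x$ be Hermitian unitaries with $\|U_0\|\le1$ and $\|\Delta_x\|\le\beta$. Suppose that all $\Delta_x$ lie in a linear space of dimension $M$, and that every fixed output is correct with probability at most $p$. If an algorithm with $q$ controlled queries to $U_x$ is correct with probability at least $1/2$, then
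\[
\binom{M+t}{t}\ge\frac1{6p}\qquad\text{for }t=\lceil2eq\beta\rceil+2 .
\]
\end{lem}

\begin{proof}
Expand the purified final state $\psi_x$ in powers of $\Delta_x$. The terms of degree above $t$ have total norm at most $\sum_{j>t}(eq\beta/j)^j\le1/4$. The rest is a polynomial of degree at most $t$ in the $M$ coordinates of $\Delta_x$. It therefore lies in a fixed subspace of dimension at most $\binom{M+t}t$, with projector $P$.

Let $E_x$ be the POVM element of the outputs that are correct for $x$. Then $\E E_x\preceq pI$, and
\[
\tfrac12\le\E\|E_x^{1/2}\psi_x\|^2\le2\,\E\|E_x^{1/2}P\psi_x\|^2+\tfrac18\le2\,\E\tr(E_xP)+\tfrac18\le2p\tr P+\tfrac18 .\qedhere
\]
\end{proof}

We also use a standard fact \cite[Thm.~4.4.5]{Ver}. A matrix with at most $k$ rows and columns, whose entries are independent, centered and bounded by $2$, has norm at most $c_0\sqrt k$ except with probability $2e^{-k}$. Here $c_0$ is an absolute constant.

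\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lower}(b)]
The instance has two parts. The first is modeled on Slofstra's generalized CHSH games \cite{Slof} and forces $k=\lceil1/\epsilon\rceil$ nearly orthogonal vectors. The second hides $\Omega(nk)$ bits in a perturbation of norm $\cO(\epsilon)$.

Choose a multiple $\nu$ of $k(k-1)$ with $n/6\le\nu\le n/3$. Take three groups of $\nu$ indices; the other rows of $A$ are zero. For a feasible $X=VV^T$, let $V_1,V_2,V_3$ be the corresponding blocks of rows. Split the first group into $k$ equal classes. Let $b_a$ be the average row of class $a$, and let $B$ have rows $b_1,\dots,b_k$. Thus $B$ is $V_1$ multiplied by a fixed matrix of norm $\sqrt{k/\nu}$.

Let the rows of $W\in\R^{\nu\times k}$ run equally often through the vectors $(e_a\pm e_{a'})/\sqrt2$ with $a<a'$, so that $\|W\|^2=\nu/k$. Put $\lambda=12\epsilon$. Let $x$ be uniform among the matrices in $\{\pm1\}^{\nu\times k}$ with $\|x\|\le c_0\sqrt\nu$; these are at least half of all sign matrices. Define the symmetric matrix $A_x$ by
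\begin{equation}\label{eq:gadget}
\tr(A_xVV^T)=\langle V_2,WB\rangle+\frac\lambda{\sqrt k}\langle V_3,xB\rangle .
\end{equation}
Then $\|A_0\|\le1/2$ and $\|A_x-A_0\|\le c_0\lambda/2\le1/4$. The choice $B=I$, $V_2=W$, $V_3=x/\sqrt k$ shows that $\SDP(A_x)\ge(1+\lambda)\nu$. A correct output therefore has value at least $(1+\lambda/2)\nu$.

Let $\sigma$ be the average of $\langle b_a,b_{a'}\rangle^2$ over $a\ne a'$. We have $\|b_a\|\le1$ and $\sqrt{1+t}+\sqrt{1-t}\le2-t^2/4$. So the first term in \eqref{eq:gadget} is at most $(1-\sigma/8)\nu$. The second term is at most $c_0\lambda\nu$. For a correct output, the second term is thus at least $\lambda\nu/2$, and $\sigma\le8c_0\lambda$. In particular, $\|BB^T\|_F^2\le k+\sigma k^2\le c_1k$ for an absolute constant $c_1$.

Let $P$ be the spectral projector of $BB^T$ for the eigenvalues at most $\theta=16c_0^2c_1$. Then $\|(I-P)B\|_F^2\le c_1k/\theta$, so $(I-P)B$ contributes at most $\lambda\nu/4$ to the second term. The matrix $H=\sqrt k\,V_3B^TP$ depends only on $X$ and satisfies
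\[
\langle H,x\rangle\ge\nu k/4,\qquad\|H\|_F^2\le\theta\nu k .
\]
By Hoeffding's inequality, a fixed $X$ is correct with probability $p\le2e^{-\nu k/(32\theta)}$.

As the block-encoding we supply
\[
U_x=\begin{pmatrix}A_x&\sqrt{I-A_x^2}\\\sqrt{I-A_x^2}&-A_x\end{pmatrix}.
\]
Since $\|A_x\|\le3/4$, the power series of the square root shows that $\|U_x-U_0\|=\cO(\epsilon)$. Lemma~\ref{lem:count} with $M=4n^2$ gives $(4n^2+1)^t\ge e^{\Omega(n/\epsilon)}$ for $t=\cO(1+q\epsilon)$. Hence $q=\Omega(n\epsilon^{-2}/\log n)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:lower}(c)]
We plant a sign vector in noise, similarly to \cite{CGW}. Let $\nu=s\lfloor n/(2s)\rfloor\ge n/4$ and $\beta=10c_0/\sqrt s\le1$. Draw $x\in\{\pm1\}^\nu$ uniformly. Let $B$ be a $\nu\times\nu$ block-diagonal matrix with blocks of size $s$. Inside the blocks, its entries are independent signs with $\E[B_{ij}|x]=\beta x_i$. Put
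\[
A=\frac1{\beta s}\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad\bar A=\E[A|x],
\]
padded with zeros. The positions of the nonzero entries are fixed, so only value queries matter.

We have $\|\bar A\|=1$ and $\SDP(\bar A)=2\nu$. Also, $\|A-\bar A\|\le1/10$ except with probability $ne^{-s}$. In that case a correct output for the input $A/1.1$ obeys
\[
\tr(\bar AX)\ge2\nu-0.4\nu-1.1\epsilon n\ge\nu .
\]
On the other hand, $\tr(\bar AX)=2\langle h,x\rangle$ for a vector $h\in[-1,1]^\nu$ that depends only on $X$. By Hoeffding's inequality, a fixed $X$ satisfies $\tr(\bar AX)\ge\nu$ with probability at most $p=e^{-\nu/8}$.

For the quantum bound we purify the random entries, cf.\ \cite{Zhandry}. Attach a qubit in state $|0\rangle$ to each position $(i,j)$ in a block, and put
\[
U_x=\sum_{(i,j)}|i,j\rangle\langle i,j|\otimes\big(\beta x_i\mathsf Z_{ij}+\sqrt{1-\beta^2}\,\mathsf X_{ij}\big),
\]
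where $\mathsf X,\mathsf Z$ are Pauli matrices. The observables in parentheses commute, have eigenvalues $\pm1$, and are independent with means $\beta x_i$. Controlled queries to $U_x$ therefore simulate queries to the random matrix $B$ exactly. Lemma~\ref{lem:count} with $M=\nu$ gives $\binom{\nu+t}t\ge e^{\nu/8}/6$. So $t=\Omega(\nu)$, and $q=\Omega(\nu/\beta)=\Omega(n\sqrt s)$.

For the classical bound, compare with unbiased signs, under which the output is independent of $x$. Each query adds at most $\beta^2$ to the relative entropy between the two joint laws of $x$ and the transcript. Data processing gives $q\beta^2\ge\frac12\log(1/p)-\log2$, so $q=\Omega(ns)$.
\end{proof}

\section{Conclusion and Outlook}

Replacing Gibbs states by a damped power method solves the \textsc{MaxQP SDP} in $\tcO(1/\epsilon)$ rounds. Each round costs $\tcO(m/\sqrt\epsilon)$ classically and $\tcO(\sqrt{mn}/\epsilon)$ on a quantum computer. Up to logarithms, this settles the complexity of the problem in the matrix-vector and block-encoding models. At constant accuracy, it also shows that the quantum advantage for $s$-sparse matrices is a factor $\tilde\Theta(\sqrt s)$.

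Two questions remain open. First, an algorithm that reads individual entries might treat many vectors at once more cheaply than one at a time, so a smaller power of $1/\epsilon$ is not excluded in that model. Second, our lower bounds use the fact that a feasible point is output. Estimating only the optimal value could be faster.

\end{document}
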